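# A proof of the reaction rate decrease in collinear exchange reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of the collinear hydrogen exchange reaction peaks at some energy and then falls, which variational transition state theory does not predict. The evidence for this decrease has been numerical. We prove it for Morse bond-order potentials with any sufficiently low short-range barrier and for all reactions $A+BA$, apart from a discrete set of values of one parameter. The proof exhibits trajectories on which the three atoms are compressed together, stop and rebound. We also derive an upper bound of the rate that needs only the first crossing of the dividing surface. For the hydrogen masses it shows that the rate is asymptotically at most $0.678\ldots$ at high energy, for every symmetric potential with harmonic channels and a short-range interaction. On sharply bent Morse potentials with a low barrier, the rate drops from nearly $1$ to below $0.68$ far below dissociation.

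**Keywords:** hydrogen exchange, reaction dynamics, transition state theory, brake orbits, adiabatic invariants

## 1 Introduction

We consider collinear reactions $A+BA\to AB+A$, of which $\mathrm H+\mathrm H_2\to\mathrm H_2+\mathrm H$ is the standard example. Following Krajňák and Waalkens [1], we call the proportion of reactive trajectories at energy $E$ the *reaction rate* $P(E)$. On the Porter–Karplus potential [2] it rises to $0.747$ and then falls, whereas the estimates of *transition state theory* (TST) and *variational transition state theory* (VTST) keep rising.

From computed invariant manifolds, the authors of [1] concluded that a fast atom repels the molecule as a whole. They suggested that this may hold for a whole class of collinear reactions. We prove the decrease for such a class and quantify it for the hydrogen masses.

The rest of this section introduces the system, reviews earlier work and states the results. Section 2 establishes basic properties of the rate. Section 3 treats low energies. Section 4 constructs the nonreactive trajectories and proves the decrease. Section 5 derives bounds of the rate.

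### 1.1 Bond-order potentials

Let $r_1,r_2$ be the distances between neighbouring atoms, measured from the equilibrium bond length. With the reduced mass of the molecule equal to $1$,
$$H=\tfrac12(p_1^2+p_2^2)-p_1p_2\cos\beta+U(r_1,r_2),\qquad \cos\beta=\frac{m_A}{m_A+m_B}.$$
The skew angle $\beta$ lies in $(0,\pi/2)$ and equals $\pi/3$ for hydrogen. Put $\sigma=\sin(\beta/2)$ and $\gamma=\cos(\beta/2)$, so that $\sigma<\gamma$. In the coordinates
$$r_1=\sigma s+\gamma z,\qquad r_2=\sigma s-\gamma z,$$
we have $H=\frac12(p_s^2+p_z^2)+U$. Reactants lie in $z>0$ and products in $z<0$. We call $U$ *symmetric* if it is even in $z$. On each half plane
$$x=\gamma s+\sigma|z|,\qquad y=\sigma s-\gamma|z|=\min(r_1,r_2)$$
are orthonormal coordinates of translation and vibration, and $|z|=\sigma x-\gamma y$.

Let $V(r)=\frac12(1-e^{-r})^2$ be the Morse potential, with dissociation energy $\frac12$. For $k\ge1$ define
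$$w=(e^{-kr_1}+e^{-kr_2})^{1/k},\qquad \rho=-\log w=\sigma s-\varphi(z),\qquad \varphi(z)=\tfrac1k\log(2\cosh k\gamma z),$$
and
$$U^{(k)}=V(\rho)=\tfrac12(1-w)^2 .$$
The potential $U^{(1)}$ is, up to a constant, the sum of two Morse bonds and the repulsion $e^{-r_1-r_2}$ of the end atoms. Its valley is the curve of conserved bond order, as in the models of [3, 4]. Larger $k$ makes the bend of the valley sharper.

The valley of $U^{(k)}$ is level. We add a barrier, or any other $C^2$ correction $W$, and measure it by
$$\|W\|=\sup_{y\ge-1}e^{\kappa|z|}\bigl(|W|+|\nabla W|\bigr),$$
with $\kappa>0$ fixed. For $\kappa\le2\gamma$ an example is $W=4Be^{-r_1-r_2}$, which adds a barrier of height about $B$ to $U^{(1)}$.

### 1.2 Definitions

**Definition 1.** A $C^2$ potential $U$ is *admissible* at energy $E$ if there are a compact interval $J$ and a single-well potential $V_\infty$ on $J$ such that:

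- $\min V_\infty<E$, and $V_\infty>E$ at the ends of $J$;
- $U>E$ on the boundary of the strip $\{y\in J\}$;
- $U-V_\infty(y)$ and its gradient decay exponentially in $|z|$ in the strip.

We consider the motion in this strip. The potential $U^{(k)}+W$ is admissible, with $V_\infty=V$, whenever $E>0$ and $\|W\|<\frac12-E$.

For an admissible potential there are $L_0,C_0,\kappa_0$ such that $z\ne0$ and $|\ddot x|\le C_0\kappa_0e^{-\kappa_0x}$ for $x\ge L_0$. There the quantity $G=\frac12\dot x^2-C_0e^{-\kappa_0x}$ does not decrease while $\dot x>0$. Hence the conditions
$$x\ge L_0,\qquad \dot x>0,\qquad G>0\tag{1}$$
persist once they hold.

**Definition 2.** A trajectory is *outgoing* if (1) holds at some time, or equivalently if $x\to\infty$ with positive limiting speed. It is *incoming* if its time reverse is outgoing. A trajectory incoming from $z>0$ is *reactive* if it is outgoing in $z<0$, and *nonreactive* if it is outgoing in $z>0$.

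Let $D_L$ be the section $\{H=E,\ x=L,\ z>0,\ \dot x<0\}$ with area $dy\,dp_y$, and let $\Gamma_L\subset D_L$ be its part with $G>0$. As $L\to\infty$, both areas tend to
$$S(E)=\operatorname{area}\{\tfrac12p_y^2+V_\infty(y)\le E\}.$$
For the Morse potential, $S(E)=2\pi(1-\sqrt{1-2E})$.

Distinct points of $\Gamma_L$ lie on distinct incoming trajectories. These sets of trajectories increase with $L$ and exhaust the trajectories incoming from $z>0$. Since the flow preserves area, they define a flux measure $\mu$ of total mass $S(E)$. We set
$$P(E)=\mu(\text{reactive})/S(E).$$
This is the proportion sampled on a remote section in [1].

### 1.3 Transition state theory

The flux in one direction through the dividing surface over a curve in configuration space is $2\int\sqrt{2(E-U)}\,dl$. For the line $z=0$ we denote it by $S_0$ and put $P_{\rm TST}=S_0/S$. The estimate $P_{\rm VTST}$ is the infimum of the same ratio over curves joining the two sides of the region $U\le E$. Both are upper bounds of $P$ [5, 6].

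Since $|\nabla\rho|^2=\sigma^2+\varphi'^2\le1$, we have $dl\ge|d\rho|$. For $U^{(k)}+W$ with $\|W\|<E$ this gives
$$\frac{S(E-\|W\|)}{S(E)}\le P_{\rm VTST}(E)\le1,\tag{2}$$
where the second inequality comes from remote sections. In particular, VTST predicts the rate $1$ at all energies when $W=0$.

### 1.4 Known results

In 1971 Morokuma and Karplus [7] found numerically that TST for hydrogen exchange is accurate only at low energies. In 1976 Miller [8] estimated the effect of recrossings statistically. In 1979–80 Pollak, Pechukas and Child [9, 10] turned the counting of crossings into lower bounds of the rate. In 1987 Davis [11] obtained bounds from computed heteroclinic tangles.

Analytic results exist for idealised potentials. In 2007 Levkov, Panin and Sibiryakov [12] studied reflection in harmonic waveguides with sharp turns. In 2012 Lerman and Rom-Kedar [13] proved that both simple and chaotic dynamics occur near the barrier energy for a quadratic saddle between steep walls.

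In 2019 Krajňák and Waalkens [1] identified numerically the parts of the tangles responsible for the decrease. They computed upper bounds $U_1,U_2$ and a lower bound $L_2$ by following trajectories through one or two iterations in a tangle. We know of no earlier proof of a decrease that VTST fails to predict.

### 1.5 New results

Put $\lambda=k\cot^2(\beta/2)>1$. We call $\lambda$ *exceptional* if
$$\sqrt{1+4\lambda}-\tfrac12\bigl(1+\sqrt{1+8\lambda}\bigr)\tag{3}$$
is an even integer. The expression increases with $\lambda$, so the exceptional values are discrete. The smallest is $9+5\sqrt3$. For hydrogen $\lambda=3k$, and no $k\in[1,5.88]$ is exceptional.

**Theorem 1.** *Let $k\ge1$ and $\beta\in(0,\pi/2)$, with $\lambda$ not exceptional. There are energies $0<E_1<E_2<\frac12$ and constants $b,d>0$ such that, for every potential $U^{(k)}+W$ with $\|W\|<b$,*
$$P(E_1)>P(E_2)+d,\qquad 1-\tfrac d2<P_{\rm VTST}\le1\ \text{ on }[E_1,E_2].$$
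*If moreover $W>0$ on $z=0$, then $P$ vanishes at low energies and attains its maximum over $(0,E_2]$ at an interior energy.*

For the hydrogen masses the decrease can be quantified. Let
$$P_*=\frac52-\frac{\sqrt2+7\arcsin(1/\sqrt3)}{\pi}=0.678\ldots$$

**Theorem 2.** *Let $\beta=\pi/3$.*

*(a) Let $U=\frac12y^2+R$ be symmetric and $C^2$, with $|R|+|\nabla R|\le C(1+|y|)e^{-\kappa|z|}$ for $z\neq0$. Then $\limsup_{E\to\infty}P(E)\le P_*$.*

*(b) There are $c_1,c_2>0$ such that the rate on $U^{(k)}$ is less than $0.68$ whenever $c_1k^{-2}\le E\le c_2$. Consequently, for every sufficiently large $k$ and every $\eta>0$, there are $E_1<E_2=c_1k^{-2}$ and $b>0$ such that*
$$P(E_1)>1-\eta,\qquad P(E_2)<0.68$$
*for every potential $U^{(k)}+W$ with $\|W\|<b$.*

Part (a) puts no restriction on the height of the barrier or the shape of the bend. Both parts rest on a general upper bound, Theorem 3 in Section 5.

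## 2 Transport through the channels

**Lemma 1.** *Let $U$ be admissible at energy $E$.*

1. *Almost every trajectory incoming from $z>0$ is reactive or nonreactive.*
2. *If one nonreactive trajectory exists, then $P(E)<1$.*
3. *$P$ is continuous under changes of $E$ and under perturbations $W$ for which $\sup e^{\kappa|z|}(|W|+|\nabla W|)$ over the strip is small.*

*Proof.* The part $x\le L$ of the energy surface has finite Liouville volume. By Poincaré recurrence, almost every point of $\Gamma_L$ leaves it again through $x=L$, and the exit map is injective and preserves area. The exit points that violate (1) lie in a set whose area tends to $0$ as $L\to\infty$. The sets of trajectories through $\Gamma_L$ increase with $L$, so 1 follows.

A nonreactive trajectory meets some $\Gamma_L$ and satisfies (1) strictly, with $z>0$, after a finite time. These conditions are open, which proves 2.

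For 3, choose a compact set of reactive points in some $\Gamma_L$ with area close to $\mu(\text{reactive})$. The constants in (1) can be taken uniform under small perturbations. By continuous dependence over a finite time, the same points $(y,p_y)$ remain incoming and reactive. Thus $P$ is lower semicontinuous. The same argument applies to the nonreactive proportion, which equals $1-P$ by 1. ∎

## 3 Low energies

Slow motion along a valley is vibrationally adiabatic [14, 15]. We need this principle uniformly along the infinite channels, so we give a direct proof.

**Lemma 2.** *For $U=U^{(k)}$, $P(E)\to1$ as $E\to0$.*

*Proof.* The equations of motion are
$$\ddot s=-\sigma V'(\rho),\qquad \ddot z=\varphi'(z)V'(\rho).\tag{4}$$
Put $g=\omega^2=\sigma^2+\varphi'^2\in[\sigma^2,1]$, $m=\varphi'\dot s+\sigma\dot z$ and $\nu=\dot\rho=\sigma\dot s-\varphi'\dot z$. Then
$$\dot z=\frac{\sigma m-\varphi'\nu}{g},\qquad \dot m=\varphi''\dot z\dot s,\qquad \dot\nu=-gV'-\varphi''\dot z^2,$$
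and
$$E=\frac{m^2}{2g}+\omega I,\qquad\text{where}\quad I=\frac{\nu^2}{2\omega^3}+\frac{V}{\omega}.$$
Differentiation gives
$$\dot I=\frac{\varphi''}{\omega^7}\Bigl[-\sigma^2m^2\nu+\tfrac12\sigma\varphi'm(\nu^2-2gV)+\tfrac12\varphi'^2\nu(\nu^2+2gV)\Bigr].$$

Let $\varepsilon=\sqrt E$. The quantities $\rho,\nu,m,\dot s,\dot z$ are $O(\varepsilon)$. Moreover $2V=\rho^2+O(\varepsilon^3)$, $\dot\nu=-g\rho+O(\varepsilon^2)$ and $\dot m=O(\varepsilon^2)$. Define
$$K=\frac{\varphi''}{\omega^7}\,\rho\Bigl[-\sigma^2m^2+\tfrac12\sigma\varphi'm\nu+\tfrac12\varphi'^2(\nu^2+g\rho^2)\Bigr].$$
The cubic terms of $\dot K$ and $\dot I$ agree, and both $\varphi''$ and $\varphi'''$ are $O(e^{-2k\gamma|z|})$. Hence
$$K=O(\varepsilon^3e^{-2k\gamma|z|}),\qquad \frac{d}{dt}(I-K)=O(\varepsilon^4e^{-2k\gamma|z|}).\tag{5}$$
The coordinate $\xi=z+\varphi'\rho/g$ satisfies $\xi-z=O(\varepsilon)$ and $\dot\xi=\sigma m/g+O(\varepsilon^2)$.

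Fix $\eta\in(0,1)$. Take a trajectory incoming from $z>0$ whose translational energy $\frac12\dot x^2$ has a limit of at least $\eta E$ as $t\to-\infty$. In that limit $m<0$ and $I\le(1-\eta)E$.

As long as $m^2/(2g)\ge\eta E/2$, we have $\dot\xi\le-\sigma\sqrt\eta\,\varepsilon/2$ for small $E$. On this time interval $\int e^{-2k\gamma|z|}dt\le C/(\sqrt\eta\,\varepsilon)$. By (5) and $\omega\le1$,
$$\frac{m^2}{2g}\ge E-I\ge\eta E-\frac{C'\varepsilon^3}{\sqrt\eta}>\frac{\eta E}{2}$$
for small $E$, uniformly over such trajectories. The interval therefore never ends. Thus $z\to-\infty$ with $|m|$ bounded below, and the trajectory is reactive.

These trajectories include all points of $\Gamma_L$ with $G\ge\eta E$, whose area tends to $S((1-\eta)E)$ as $L\to\infty$. Hence $P(E)\ge S((1-\eta)E)/S(E)$ for small $E$. The ratio tends to $1-\eta$, and $\eta$ was arbitrary. ∎

## 4 Brake orbits and the rate decrease

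In this section $U=U^{(k)}$ until the proof of Theorem 1. A *brake orbit* is a trajectory whose velocity vanishes at some instant. It retraces itself, so an outgoing brake orbit is also incoming through the same channel. After a reflection in $z$, if necessary, it is nonreactive. By Lemma 1, one such orbit implies $P<1$.

### 4.1 A region of no return

Let $\rho_0(x)=\sigma x/\gamma-\varphi(0)$ be the value of $\rho$ on $z=0$, and put
$$Q=\tfrac12\dot x^2-\gamma^2\bigl(\tfrac12-V(\rho_0(x))\bigr).$$

**Lemma 3.** *A trajectory of energy $E<\frac12$ is outgoing if at some time $z\ne0$, $\rho_0(x)>0$, $\dot x>0$ and $Q>0$.*

*Proof.* Let $T=\tanh(k\gamma|z|)$. For $z\ne0$, equations (4) give $\ddot x=-f$ with
$$f=\sigma\gamma(1-T)\,w(1-w).$$
At fixed $x$ we have $\rho=\sigma x/\gamma-\sigma^2|z|/\gamma-\varphi(z)$. Therefore
$$\partial_{|z|}\log w=\frac{\sigma^2}{\gamma}+\gamma T>0,\qquad
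\partial_{|z|}\log\bigl((1-T)w\bigr)=\frac{\sigma^2}{\gamma}-k\gamma-(k-1)\gamma T<0,$$
because $\sigma<\gamma$ and $k\ge1$.

Suppose $\rho_0(x)>0$. While $w<1$, both factors $(1-T)w$ and $1-w$ are positive and decrease with $|z|$. Once $w\ge1$, we have $f\le0$. In either case $f\le f_0:=\sigma\gamma V'(\rho_0(x))$, the value of $f$ on $z=0$. Hence
$$\dot Q=\dot x\,(f_0-f)\ge0\qquad\text{while }\dot x>0.$$

The set $z=\dot z=0$ is invariant, so every crossing of $z=0$ is transversal. At a crossing $\dot x$ jumps up by $2\sigma|\dot z|$, which increases $Q$.

Finally $\frac12\dot x^2\ge Q$ when $\rho_0>0$. Thus $\dot x$ stays above a positive constant, $x$ grows without bound, and (1) eventually holds. ∎

### 4.2 Brake orbits near the symmetric stretch

We linearise about the symmetric stretch at the dissociation threshold, as Wannier did for two-electron atoms [16].

**Lemma 4.** *If $\lambda$ is not exceptional, then $P(E)<1$ for all $E<\frac12$ sufficiently close to $\frac12$.*

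*Proof.* First let $E=\frac12$. Release a trajectory from rest at $\rho=-\log2$, $z=\delta$. For $\delta=0$ it is the symmetric stretch $s=s_0(t)$, $z=0$, on which
$$w=\frac{2}{1+\tau^2},\qquad \tau=\sigma t.$$
For $\tau>1$ it has $\rho_0>0$, $\dot s_0>0$ and $\ddot s_0<0$. On bounded time intervals $s=s_0+O(\delta^2)$ and $z=\delta\zeta+O(\delta^2)$, and likewise for the velocities. By (4) and $\varphi''(0)=k\gamma^2$,
$$\zeta_{\tau\tau}=2\lambda\frac{\tau^2-1}{(1+\tau^2)^2}\,\zeta,\qquad \zeta(0)=1,\quad\zeta_\tau(0)=0.$$

We claim that $\zeta\zeta_\tau>0$ for some $\tau>1$. Otherwise the even function $\zeta$ is bounded. Put $\tau=\tan\alpha$ and $u=\zeta\cos\alpha$. Then $u$ is even, vanishes at $\pm\pi/2$, and solves
$$-u''+\frac{\ell(\ell-1)}{\cos^2\alpha}\,u=(1+4\lambda)u,\qquad \ell=\tfrac12\bigl(1+\sqrt{1+8\lambda}\bigr)>2.$$
This is the Pöschl–Teller eigenvalue problem [17]. Its eigenvalues are $(\ell+n)^2$ for $n=0,1,2,\dots$. The eigenfunctions are $\cos^\ell\!\alpha\;C_n^{(\ell)}(\sin\alpha)$, with $C_n^{(\ell)}$ the Gegenbauer polynomials, and have parity $(-1)^n$. So (3) would be an even integer, contrary to the assumption. This proves the claim.

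Fix a time as in the claim and let $\delta>0$. At that time
$$x=\gamma s_0+\sigma\delta|\zeta|+O(\delta^2),\qquad \dot x=\gamma\dot s_0+\sigma\delta\tfrac{d}{dt}|\zeta|+O(\delta^2).$$
For $\delta=0$, conservation of energy gives $Q=0$. Since $\partial_xQ=f_0=-\gamma\ddot s_0$ there,
$$Q=\sigma\gamma\,\delta\Bigl(\dot s_0\,\tfrac{d}{dt}|\zeta|-\ddot s_0|\zeta|\Bigr)+O(\delta^2).$$
Both terms in the bracket are positive. For a small fixed $\delta$, all four strict inequalities of Lemma 3 therefore hold.

They persist for the orbit released from rest at $\rho=-\log(1+\sqrt{2E})$, $z=\delta$, when $E<\frac12$ is close to $\frac12$. This brake orbit is outgoing by Lemma 3, and Lemma 1 gives $P(E)<1$. ∎

On these orbits the atom and the molecule compress until all three atoms are at rest, and then separate with the original bond intact. They realise the recoil described in [1].

### 4.3 Proof of Theorem 1

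For $W=0$, Lemma 4 gives $E_2<\frac12$ with $P(E_2)=1-3d$ for some $d>0$. Lemma 2 gives $E_1<E_2$ with $P(E_1)>1-d$. By Lemma 1, the difference of the two rates exceeds $d$ for all sufficiently small $\|W\|$. The statement about VTST follows from (2).

If $W>0$ on $z=0$, then $U$ has a positive minimum on this line, and $P=0$ below that energy. Since $P$ is continuous and $P(E_1)>P(E_2)$, its maximum is interior. ∎

## 5 Bounds of the reaction rate

### 5.1 A bound from first crossings

Let $U$ be admissible and symmetric. For a trajectory incoming from $z>0$, let $N$ be its number of crossings of $z=0$. We use three proportions of the incoming flux:

- $P_c$, of trajectories with $N\ge1$;
- $P_1$, of trajectories with $N=1$;
- $P_+$, of trajectories whose first crossing has $\dot r_1+\dot r_2>0$, that is $\dot s>0$.

**Theorem 3.** *For every admissible symmetric potential,*
$$P\le P_{\rm TST}-2P_c+2P_1\le P_{\rm TST}-2P_c+4P_+.\tag{6}$$

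*Proof.* The map from a trajectory to its $j$-th crossing is injective and preserves area. The images for different $j$ are disjoint. They are also disjoint from their mirror images, which belong to trajectories incoming from $z<0$. The two directions of crossing have total area $2S_0$, so
$$\int N\,d\mu\le S_0.$$
By Lemma 1, almost every trajectory has finite $N$ and is reactive exactly when $N$ is odd. For every integer $N\ge0$,
$$\mathbf 1_{N\text{ odd}}\le N-2\cdot\mathbf 1_{N\ge1}+2\cdot\mathbf 1_{N=1},$$
with equality for $N\le3$. Integration gives the first inequality.

The symmetry $(s,z)(t)\mapsto(s,-z)(-t)$ maps reactive trajectories with $N=1$ to trajectories of the same kind. On their crossing points it acts by $(s,p_s)\mapsto(s,-p_s)$. Exactly half of their flux therefore has $\dot s>0$. Their only crossing is their first, so $P_1\le2P_+$. ∎

**Remark 1.** The counting of crossings is that of [8, 9, 10], where it yields lower bounds of the form $2P_c-P_{\rm TST}$. In (6), $P_c$ and $P_+$ require no trajectory to be followed beyond its first crossing. The bound says that the rate must be low when most trajectories arrive while the three atoms are still being compressed.

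### 5.2 The Porter–Karplus potential

Above the energy $0.02661$, it is found numerically in [1] that every trajectory entering the interaction region crosses $z=0$, and that every captured trajectory crosses at least twice. Thus $P_c=P_{\rm VTST}$, and $P_1$ is the proportion $DR$ of directly reactive trajectories. Inserting the values from Tables 1 and 2 of [1] into the first bound of (6) gives the last column below.

| Energy | $P_{\rm MC}$ | $P_{\rm VTST}$ | $U_1$ | $U_2$ | Bound (6) |
|---|---|---|---|---|---|
| 0.02662 | 0.744 | 0.814 | 0.757 | 0.748 | 0.749 |
| 0.02700 | 0.743 | 0.820 | 0.756 | 0.746 | 0.746 |
| 0.02800 | 0.736 | 0.835 | 0.751 | 0.740 | 0.739 |
| 0.02900 | 0.729 | 0.847 | 0.746 | 0.734 | 0.733 |
| 0.03000 | 0.720 | 0.858 | 0.739 | 0.726 | 0.727 |

Here $P_{\rm MC}$ is the Monte Carlo rate of [1]. The bound decreases with energy, improves on $U_1$, and agrees with $U_2$ to within rounding, although it uses no iteration inside the tangle.

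The comparison inherits the numerical errors of [1]. Taking $P_c=1-DN$ from its Table 1 instead changes the third and fifth values to $0.741$ and $0.733$.

### 5.3 High energies

From now on $\sigma=\frac12$ and $\gamma=\frac{\sqrt3}{2}$. We first bound $P_+$ for free translation and harmonic vibration at energy $\frac12$, followed up to the first arrival at $z=0$.

**Lemma 5.** *For the potential $\frac12y^2$ on $z>0$, we have $4P_+\le P_*$.*

*Proof.* The incoming trajectories are
$$x=x_0-pt,\qquad y=A\cos t,\qquad A=\sqrt{1-p^2},$$
with $0<p<1$ and $x_0$ taken modulo $2\pi p$. The flux measure is $dp\,dx_0$, of total mass $\pi$. We have
$$2z=x_0-h(t),\qquad h(t)=pt+\sqrt3A\cos t,\qquad 2\dot s=-\sqrt3p-A\sin t.$$
Thus $\dot s>0$ is possible only for $p<\frac12$. For such $p$ define $t_0,t_1\in(0,\pi/2)$ by
$$A\sin t_0=p/\sqrt3,\qquad A\sin t_1=\sqrt3p.$$

The local maxima of $h$ are at $t_0+2\pi\mathbb Z$. Choose the representative $x_0\in(h(t_0-2\pi),h(t_0)]$, so that the first crossing occurs in $(t_0-2\pi,t_0]$. In this interval $\dot s>0$ only on $(t_1-\pi,-t_1)$, where $h$ increases. A first crossing with $\dot s>0$ therefore requires $x_0<h(-t_1)$. This excludes an interval of $x_0$ of length
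$$\Delta=h(t_0)-h(-t_1)=p(t_0+t_1)+\sqrt3\Bigl(\sqrt{1-\tfrac43p^2}-\sqrt{1-4p^2}\Bigr).$$
The excluded interval lies within one period, because $\Delta\le\pi p+4\sqrt2p^2<2\pi p$. Hence
$$P_+\le\frac1\pi\int_0^{1/2}(2\pi p-\Delta)\,dp=\frac14-\frac1\pi\int_0^{1/2}\Delta\,dp.$$

Let $a=\arcsin(1/\sqrt3)$. At $p=\frac12$ we have $t_0=\arcsin\frac13=\frac\pi2-2a$ and $t_1=\frac\pi2$. Also
$$\frac{dt_0}{dp}=\frac{1}{\sqrt3A^2\sqrt{1-\frac43p^2}},\qquad \frac{dt_1}{dp}=\frac{\sqrt3}{A^2\sqrt{1-4p^2}}.$$
Integrating by parts with $p\,dp=-\frac12d(A^2)$ gives
$$\int_0^{1/2}pt_0\,dp=a-\frac{3\pi}{16},\qquad \int_0^{1/2}pt_1\,dp=\frac{\sqrt3\pi}{8}-\frac{3\pi}{16}.$$
The last term of $\Delta$ integrates to $\frac{\sqrt2}4+\frac{3a}4-\frac{\sqrt3\pi}8$. Altogether
$$\int_0^{1/2}\Delta\,dp=\frac{7a+\sqrt2}{4}-\frac{3\pi}{8},$$
which yields $4P_+\le P_*$. ∎

**Lemma 6.** *Let $U_n$ be symmetric and admissible at energy $\frac12$, with $J=[-2,2]$ and diatomic potentials $V_n\to\frac12y^2$ in $C^1(J)$. Suppose that in the strip*
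$$\sup|U_n-V_n(y)|\to0,\qquad |\nabla(U_n-V_n(y))|\le Ce^{-K_n|z|},\qquad K_n\to\infty.$$
*Then the rates at energy $\frac12$ satisfy $\limsup P\le P_*$.*

*Proof.* On $z=0$ we have $y=s/2$. Hence $S\to\pi$, $S_0\to2\pi$ and $P_{\rm TST}\to2$.

For $x\ge6$ we have $|z|\ge x/2-\sqrt3>1$. In (1) we may therefore take $L_0=6$ with $C_0e^{-6\kappa_0}\to0$. So $\Gamma_6$ converges to the unit disc in $(y,p_y)$ and carries all but a vanishing part of the flux.

For almost every point of this disc, the trajectory of Lemma 5 first reaches $z=0$ with $\dot z<0$ and $\dot s\ne0$. Fix such a point and a small $\delta>0$. The forces converge uniformly on $z\ge\delta/2$, so the trajectories of $U_n$ converge to this trajectory until it reaches $z=\delta$.

In the layer $0<z<\delta$ the forces are bounded uniformly in $n$. The layer is therefore crossed in time $O(\delta)$, with a change $O(\delta)$ of the velocity. Thus, for large $n$, the trajectory of $U_n$ reaches $z=0$ with the same sign of $\dot s$.

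By dominated convergence, $P_c\to1$ and $P_+$ tends to the value in Lemma 5. Theorem 3 gives $\limsup P\le2-2+P_*$. ∎

*Proof of Theorem 2.* Put $\varepsilon=\sqrt{2E}$. Replacing $U(q)$ by $\varepsilon^{-2}U(\varepsilon q)$ changes the energy to $\frac12$ and leaves the rate unchanged.

For (a), the rescaled remainder is $O(1/\varepsilon)$ on $|y|\le2$, and its gradient is $O(e^{-\kappa\varepsilon|z|})$. Lemma 6 applies along every sequence $E\to\infty$.

For (b), the rescaled potential is $V_\varepsilon(\rho)$, where $V_\varepsilon(r)=\varepsilon^{-2}V(\varepsilon r)$ and $k$ is replaced by $k\varepsilon$ in $\rho$. Then
$$|\rho-y|\le\frac{e^{-2k\varepsilon\gamma|z|}}{k\varepsilon},\qquad |\nabla(\rho-y)|\le2e^{-2k\varepsilon\gamma|z|},$$
and $V_\varepsilon\to\frac12r^2$ in $C^2$ on compact sets as $\varepsilon\to0$. So Lemma 6 applies along every sequence with $E\to0$ and $k^2E\to\infty$.

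If no $c_1,c_2$ existed, some such sequence would have $P\ge0.68>P_*$, a contradiction. The last assertion follows from Lemmas 2 and 1. ∎

**Remark 2.** The proof of Lemma 2 applies equally to $\frac12\rho^2$. Hence on $\frac12\rho^2+B\operatorname{sech}^2z$, for any fixed $k\ge1$ and small $B>0$, the rate rises from $0$ to nearly $1$ and is below $0.68$ at all sufficiently high energies.

## 6 Conclusion

We have proved that the reaction rate decreases, below dissociation, on open sets of collinear potentials with Morse channels. VTST stays near $1$ throughout, so the decrease is caused by recrossing. Slow trajectories follow the valley adiabatically, while at higher energies the three atoms can compress together and rebound. For the hydrogen masses, counting crossings and using time reversal gives the explicit high-energy bound $0.678\ldots$.

The admissible barrier size $b$ in Theorems 1 and 2(b) is not explicit, and neither is the drop $d$ in Theorem 1. For the Porter–Karplus potential itself, the decrease still rests on numerical data. Theorem 3 reduces the upper estimate needed for a computer-assisted proof to the study of first crossings.
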